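\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{Volume estimates on critical sets of elliptic PDEs\\ by random slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a linear elliptic equation with Lipschitz leading coefficients and bounded lower order coefficients, and let $\Lambda$ be its frequency. Naber and Valtorta proved that the $r$-neighborhood of the effective critical or singular set of $u$ has volume at most $C^{\Lambda^2}r^2$. We give a short, self-contained proof. We show that a random $2$-plane through a point of the set meets the set again at only $O(\Lambda^2)$ dyadic scales on average. A planar counting lemma and Fubini's theorem then give the estimate. The proof needs no cone splitting, no Lipschitz graphs and no inductive covering.
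\end{abstract}

\tableofcontents

\section{Introduction}

We consider weak solutions $u$ on $B_1(0)\subset\R^n$, $n\ge2$, of
\begin{equation}\label{pde}
\partial_i(a^{ij}\partial_ju)+b^i\partial_iu+cu=0,
\end{equation}
where the matrix $a$ is symmetric and
\begin{equation}\label{coef}
(1+\lambda)^{-1}\Id\le a\le(1+\lambda)\Id,\qquad \Lip(a^{ij}),\ |b^i|,\ |c|\le\lambda .
\end{equation}
As in \cite{NV}, the equation is called \emph{critical} when $c\equiv0$. The critical and singular sets are
\[
\cC(u)=\{x\in B_{1/2}:\nabla u(x)=0\},\qquad \cS(u)=\{x\in\cC(u):u(x)=0\}.
\]
The symbol $\CS(u)$ stands for $\cC(u)$ if the equation is critical, and for $\cS(u)$ otherwise. Our aim is a simple proof of the Minkowski estimate of Naber and Valtorta \cite[Theorem 1.1]{NV} for these sets.

\subsection{Effective estimates}

The estimate also covers the points that look critical or singular at scale $r$:
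\begin{equation}\label{eff}
\begin{aligned}
\cC_r(u)&=\Big\{x\in B_{1/2}:\ \inf_{B_r(x)}r^2|\nabla u|^2<\frac n{16}\fint_{\partial B_{2r}(x)}|u-u(x)|^2\Big\},\\
\cS_r(u)&=\Big\{x\in B_{1/2}:\ \inf_{B_r(x)}\Big(u^2+\frac{r^2}n|\nabla u|^2\Big)<\kappa\fint_{\partial B_{2r}(x)}u^2\Big\}.
\end{aligned}
\end{equation}
We use $\CS_r(u)$ with the same convention. Here $\kappa$ is any fixed number with
\[
0<\kappa<\kappa_n:=\frac{2}{n+5+\sqrt{(n+5)^2-16}} .
\]
Remark \ref{r:kappa} explains this range and compares it with \cite{NV}.

\subsection{Background}

Put $v_x(y)=u(x+y)-u(x)$ if the equation is critical, and $v_x(y)=u(x+y)$ otherwise. In both cases $v_x$ solves the translated equation. The frequency is
\[
N^u(0,t)=\frac{t\int_{B_t}|\nabla u|^2}{\int_{\partial B_t}v_0^2},
\]
and whenever we use it we assume that the denominator is not zero.

Lin \cite{Lin} conjectured that the $(n-2)$-dimensional measure of the singular set is at most quadratic in the frequency. For smooth coefficients, finiteness was proved in \cite{HHL,HHHN} by counting zeros on two-dimensional slices. Hardt and Simon \cite{HS} had earlier used slicing for harmonic polynomials. For harmonic functions the conjecture is now a theorem of Foster, Greilhuber, Jiang and Wang \cite{FGJW}, following a nearly sharp bound of Shen and Zhuge \cite{SZ}. Both of these proofs use analyticity.

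For Lipschitz coefficients, Cheeger, Naber and Valtorta \cite{CNV} bounded the volume of $B_r(\CS(u))$ by $C_\epsilon r^{2-\epsilon}$, and Naber and Valtorta \cite{NV} obtained $C^{\Lambda^2}r^2$. Under a doubling hypothesis, their method has been extended to H\"older coefficients by Huang and Jiang \cite{HJ} and to Dini coefficients by Jiang and Wang \cite{JW}. These three proofs follow one scheme. They prove quantitative uniqueness of tangent maps and quantitative cone splitting, place the points of pinched frequency on Lipschitz graphs, and iterate a covering lemma over the degree. We keep only the first step, in an elementary form.

\subsection{Main result}

\begin{theorem}[Naber--Valtorta]\label{main}
There are $r_0=r_0(n,\lambda)>0$ and $C=C(n,\lambda,\kappa)$ with the following property. If $u$ solves \eqref{pde} under \eqref{coef}, $s\le r_0$ and $\Lambda=N^u(0,2s)$, then for all $r>0$
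\begin{equation}\label{est}
\Vol\big(B_r(\CS(u)\cup\CS_r(u))\cap B_s(0)\big)\le C^{1+\Lambda^2}s^{n-2}r^2 .
\end{equation}
\end{theorem}

\begin{remark}
If we decrease $r_0$ so that $Cr_0^n\le1$, the right side of \eqref{est} is at most $C^{\Lambda^2}(r/s)^2$, which is the bound stated in \cite{NV}. For $r\le r_0$ we have $\CS(u)\subset\CS_r(u)$. Indeed, the averages in \eqref{eff} are positive, by unique continuation and uniqueness for the Dirichlet problem on small balls. Letting $r\to0$ gives $\mathcal H^{n-2}(\CS(u)\cap B_s)\le C^{1+\Lambda^2}s^{n-2}$.
\end{remark}

\begin{remark}\label{r:kappa}
The arXiv version of \cite{NV} takes $\kappa=1/16$, which is less than $\kappa_n$ exactly when $n\le11$. For $n\ge12$ this constant has to be lowered. To see this, take $u=\sin x_1$, which solves $\Delta u+u=0$, and $\kappa=1/16$. On the hyperplane $x_1=16r/15$, the left side minus the right side in the definition of $\cS_r(u)$ equals
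\[
\Big(\frac3{4n}-\frac1{15}\Big)r^2+o(r^2),
\]
which is negative for small $r$. So the volume in \eqref{est} is at least of order $r$. The number $\kappa_n$ is the largest constant for which all affine functions have empty $\cS_r$, and the same example, with another hyperplane, rules out every $\kappa>\kappa_n$.
\end{remark}

The proof uses no result of \cite{NV}. Its only input from elliptic theory consists of textbook interior estimates \cite{GT} and the classical doubling inequality of Garofalo and Lin \cite{GL1,GL2}. We reprove the latter in Appendix \ref{app}, in the form that we need.

\section{Preliminaries and outline of proof}

Replace $u$ by $u(s\,\cdot)$ and $r$ by $r/s$. From now on $s=1$, the equation holds on $B_4$, and
\[
\Lip(a^{ij}),\ |b^i|,\ |c|\le\lambda r_0 .
\]
We drop the restriction $x\in B_{1/2}$ from the definitions of the sets. We assume $r\le1/4$, since otherwise \eqref{est} is trivial. The letter $C$ denotes constants that depend only on $n,\lambda,\kappa$. We write
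\[
D=1+\Lambda,\qquad t_j=2^{-j},\qquad M_x(t)=\sup_{B_t}|v_x| .
\]

\subsection{Doubling and interior estimates}

\begin{proposition}[Garofalo--Lin]\label{doubling}
If $r_0(n,\lambda)$ is small enough, there is $t_*=t_*(\lambda)\in(0,1)$ such that
\[
0<M_x(2t)\le C^DM_x(t)\qquad\text{for all }x\in\overline{B_1},\ 0<t\le t_* .
\]
\end{proposition}

For a constant matrix $A=a(x)$, call $h$ \emph{$A$-harmonic} if $\tr(A\nabla^2h)=0$. For a homogeneous polynomial $P$ put $\|P\|=\sup_{B_4}|P|$.

\begin{lemma}\label{interior}
Let $x\in\overline{B_1}$, $A=a(x)$ and $0<t\le1$.
\begin{enumerate}
\item[(i)] $[\nabla v_x]_{C^{1/2}(B_t)}\le Ct^{-3/2}M_x(2t)$.
\item[(ii)] There is an $A$-harmonic $h$ on $B_t$ with $|v_x-h|+t|\nabla v_x-\nabla h|\le CtM_x(2t)$ on $B_t$.
\item[(iii)] There is $R=R(n,\lambda)\ge8$ with the following property. Any bounded $A$-harmonic $h$ on $B_{Rt}$ equals, on $B_{4t}$, the sum of its homogeneous Taylor terms $h^k$. These are $A$-harmonic and satisfy $t^k\|h^k\|\le2^{-k}\sup_{B_{Rt}}|h|$.
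\end{enumerate}
\end{lemma}

\begin{proof}
On $B_2$, the function $w=v_x(t\,\cdot)$ solves an equation in nondivergence form. Its leading coefficients are within $Ct$ of $A$, and its other coefficients are bounded by $Ct$. The interior $L^p$ estimate \cite[Theorem 9.11]{GT} gives $\|w\|_{W^{2,2n}(B_1)}\le CM_x(2t)$, and (i) follows from Morrey's inequality.

It also follows that $f=\tr(A\nabla^2w)$ satisfies $\|f\|_{L^{2n}(B_1)}\le CtM_x(2t)$. Convolve $f1_{B_1}$ with the fundamental solution of $\tr(A\nabla^2)$. By H\"older's inequality, the result has $C^1(B_1)$ norm at most $CtM_x(2t)$. Subtracting it from $w$ proves (ii).

Part (iii) follows from analyticity, from $k^k\le e^kk!$, and from the estimate $|\nabla^kh(0)|\le(Ck/\rho)^k\sup_{B_\rho}|h|$ \cite[Theorem 2.10]{GT}.
\end{proof}

\subsection{The set where $u$ is far from affine}

Let $\sigma=0$ if the equation is critical and $\sigma=1$ otherwise. We shall bound the volume of the compact set
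\begin{equation}\label{Er}
E_r=\Big\{z\in\overline{B_1}:\ \sigma|u(z)|+r|\nabla u(z)|\le C_0\,r\osc_{B_{3r}(z)}\nabla u\Big\}.
\end{equation}

\begin{lemma}\label{inclusion}
If $C_0=C_0(n,\kappa)$ is large enough, then $B_r(\CS(u)\cup\CS_r(u))\cap B_1\subset E_r$.
\end{lemma}

\begin{proof}
Let $z\in B_1$ and $|z-x|<r$, where $x\in\CS(u)\cup\CS_r(u)$. Then $x$ satisfies the relevant inequality of \eqref{eff}, at least with $\le$ in place of $<$. Let $\ell$ be the first order Taylor polynomial of $u$ at $z$. Put $g=|\nabla u(z)|$ and $\omega=\osc_{B_{3r}(z)}\nabla u$. On $\overline{B_{2r}(x)}$ we have $|\nabla u-\nabla\ell|\le\omega$ and $|u-\ell|\le3r\omega$. Also
\[
\fint_{\partial B_{2r}(x)}|\ell-\ell(x)|^2=\frac{4r^2g^2}{n}.
\]

In the critical case \eqref{eff} gives $r(g-\omega)\le\frac{\sqrt n}4\big(\frac{2rg}{\sqrt n}+2r\omega\big)$. Hence $g\le(2+\sqrt n)\omega$.

In the other case put $\rho^2=\fint_{\partial B_{2r}(x)}\ell^2=\ell(x)^2+4r^2g^2/n$. For $y\in B_r(x)$ let $\alpha=|\ell(y)|$ and $\beta=rg/\sqrt n$. Then
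\[
\rho^2\le(\alpha+\sqrt n\,\beta)^2+4\beta^2\le\kappa_n^{-1}(\alpha^2+\beta^2),
\]
because the quadratic form in the middle has trace $n+5$ and determinant $4$. So \eqref{eff} gives $\sqrt{\kappa_n}\,\rho-4r\omega\le\sqrt\kappa\,(\rho+3r\omega)$. Hence $|u(z)|+rg\le C\rho\le Cr\omega$.
\end{proof}

\subsection{Outline of proof}

Fix $x\in E_r$ and pass a random $2$-plane $x+\Pi$ through it. The proof has three steps.
\begin{enumerate}
\item For a homogeneous harmonic polynomial $P$ of degree $d$, the minimum of $|\nabla P|$ on the unit circle of $\Pi$ is typically at least $e^{-Cd}$ times its maximum on the unit sphere (Proposition \ref{plane}).
\item The dyadic scales around $x$ fall into $O(D)$ blocks. In each block $v_x$ is close to a single homogeneous harmonic polynomial. The error decays geometrically with the distance from the ends of the block (Proposition \ref{blocks}).
\item So $x+\Pi$ can meet $E_r$ only within about $D$ scales of the end of a block, that is, at $O(D^2)$ scales in all (Proposition \ref{scales}). A planar set that is seen at no more than $K$ scales from each of its points has at most $36^K$ points (Lemma \ref{count}). Fubini's theorem finishes the proof.
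\end{enumerate}

Several ingredients have precedents. Step 2 is a version of the effective uniqueness of tangent maps in \cite[Section 4.3]{NV}, which builds on Han \cite{Han}. We prove it by comparing harmonic approximations at consecutive scales, in the spirit of Lin and Shen \cite{LS}; see also \cite{JW}. The idea of Lemma \ref{count} is that of the argument for $n=2$ in \cite[Appendix B]{NV}. In Step 1, Lemma \ref{mahler} is Mahler's inequality \cite{Mah}. Lemma \ref{gauss} is a one-dimensional relative of the estimates in \cite{SZ}, where Jacobians of $\nabla u/|\nabla u|$ are bounded with B\'ezout's inequality. The same map is central in \cite{FGJW}.

What we believe to be new is the use of Step 1 to reduce every dimension to the planar count. Step 1 treats all polynomials alike, so their symmetries never have to be examined.

\section{Harmonic polynomials on a random plane}

Let $S$ be the unit sphere. Let $(e_1,e_2)$ be a uniformly distributed orthonormal pair in $\R^n$, let $\Pi$ be its span, and put $\gamma(\theta)=e_1\cos\theta+e_2\sin\theta$. For each $\theta$, the pair $(\gamma(\theta),\gamma'(\theta))$ is again uniformly distributed. So there is $c_n>0$ such that
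\begin{equation}\label{crofton}
\E\int_0^{2\pi}|\phi\circ\gamma|\,d\theta=2\pi\fint_S|\phi|,\qquad
\E\int_0^{2\pi}|(\phi\circ\gamma)'|\,d\theta=c_n\fint_S|\nabla_S\phi|
\end{equation}
for every $\phi$ that is smooth on an open subset of $S$ of full measure.

In this section $A$ is a symmetric matrix with eigenvalues in $[(1+\lambda)^{-1},1+\lambda]$, and $P\ne0$ is a homogeneous $A$-harmonic polynomial of degree $d\ge1$. Almost surely $\nabla P\circ\gamma$ is not identically zero, and then it has finitely many zeros.

\begin{lemma}\label{gauss}
$\displaystyle\fint_S\frac{|\nabla^2P|}{|\nabla P|}\le Cd$.
\end{lemma}

\begin{proof}
Put $\nu=\nabla P/|\nabla P|$ where $\nabla P\ne0$. At such a point, choose orthonormal coordinates whose first axis points along $\nu$. Then, at that point,
\[
\partial_{ij}P=|\nabla P|\,\partial_j\nu_i\qquad\text{for }i\ge2\text{ and all }j.
\]
By symmetry this controls every entry of $\nabla^2P$ except $\partial_{11}P$. The equation $\tr(A\nabla^2P)=0$ controls that entry by the others. Hence
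\begin{equation}\label{cr}
|\nabla^2P|\le C\,|\nabla P|\,|\nabla\nu| .
\end{equation}

Now use fixed coordinates. If $\nu_i(\gamma(\theta))=\tau$, then $\theta$ is a zero of $\big((\partial_iP)^2-\tau^2|\nabla P|^2\big)\circ\gamma$. This is a trigonometric polynomial of degree at most $2d$. It vanishes identically for at most two values of $\tau$, and for all other values it has at most $4d$ zeros. By the one-dimensional area formula,
\[
\int_0^{2\pi}|(\nu_i\circ\gamma)'|\,d\theta=\int_{-1}^1\#\{\theta:\nu_i(\gamma(\theta))=\tau\}\,d\tau\le8d .
\]
Since $\nu$ is homogeneous of degree zero, $\nabla\nu_i=\nabla_S\nu_i$ on $S$. So \eqref{crofton} gives $\fint_S|\nabla\nu|\le Cd$, and \eqref{cr} completes the proof.
\end{proof}

\begin{lemma}\label{mahler}
The function $f=\log\big(\max_S|\nabla P|/|\nabla P|\big)\ge0$ satisfies $\fint_Sf\le Cd$.
\end{lemma}

\begin{proof}
Take a great circle through a point where $|\nabla P|$ attains its maximum on $S$. On this circle $e^{-2f}$ is a trigonometric polynomial of degree at most $2d$ with maximum $1$. Write it as $\alpha\prod_{k=1}^m|e^{i\theta}-z_k|$, with $m\le4d$ and $\alpha>0$. Then $\alpha\prod_k(1+|z_k|)\ge1$. By Jensen's formula, the mean of $\log|e^{i\theta}-z_k|$ is
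\[
\log\max(1,|z_k|)\ge\log(1+|z_k|)-\log2 .
\]
So the mean of $2f$ on the circle is at most $4d\log2$. Now integrate in polar coordinates about the maximum point, where the Jacobian $|\sin\theta|^{n-2}$ is at most $1$.
\end{proof}

\begin{proposition}\label{plane}
The random variable
\[
X_P(\Pi)=\log\frac{\max_S|\nabla P|}{\min_{S\cap\Pi}|\nabla P|}\in[0,\infty]
\]
satisfies $\E X_P\le Cd$.
\end{proposition}

\begin{proof}
Almost surely,
\[
X_P(\Pi)=\max_\theta f(\gamma(\theta))\le\frac1{2\pi}\int_0^{2\pi}f\circ\gamma\,d\theta+\int_0^{2\pi}|(f\circ\gamma)'|\,d\theta .
\]
This also holds when the circle contains a zero of $\nabla P$, because the last integral is then infinite. Since $|\nabla_Sf|\le|\nabla^2P|/|\nabla P|$, the claim follows from \eqref{crofton} and the two lemmas.
\end{proof}

\section{General elliptic equations}

\subsection{Approximation by homogeneous polynomials}

Fix $x\in\overline{B_1}$, and write $v=v_x$, $M=M_x$ and $A=a(x)$.

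\begin{proposition}\label{blocks}
There is an integer $j_0\le CD$ with the following property. For every $J\ge j_0$, the set $\{j_0,\dots,J\}$ is a union of at most $CD$ intervals of integers, which we call blocks. For each block $[p,q]$ there is a homogeneous $A$-harmonic polynomial $P\ne0$, of degree $d\le CD$, such that for $p\le j\le q$
\begin{align}
\sup_{|y|\le t_j}\big(|v-P|+t_j|\nabla v-\nabla P|\big)&\le C\delta_j\,t_j^d\|P\|,\qquad \delta_j=2^{-\frac12\min(j-p,\,q-j)},\label{approx}\\
M(4t_j)&\le C^Dt_j^d\|P\| .\label{size}
\end{align}
\end{proposition}

\begin{proof}
\emph{The Taylor terms change slowly.} Let $j\ge CD$, with $C$ large. Let $h_j$ be the approximation of $v$ on $B_{Rt_j}$ given by Lemma \ref{interior}(ii). Let $P_j^k$ be its Taylor term of degree $k$, and put
\[
m_j=\sup_{k\ge0}\,t_j^k\|P_j^k\| .
\]
On $B_{2t_j}$ we have $|h_j|\le\sum_k2^{-k}m_j=2m_j$. By Proposition \ref{doubling}, $M(2Rt_j)\le C^DM(2t_j)$. Hence $M(2t_j)\le2m_j+C^Dt_jM(2t_j)$. The last term can be absorbed because $j\ge CD$, and so
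\begin{equation}\label{Mm}
0<M(2Rt_j)\le C^Dm_j .
\end{equation}
The errors of both $h_j$ and $h_{j+1}$ in Lemma \ref{interior}(ii) are therefore at most $C^Dt_jm_j$. Apply Lemma \ref{interior}(iii) to $h_{j+1}-h_j$ with $t=t_{j+1}$. For a large enough $j_0\le CD$, and with $\epsilon_j=2^{j_0-j-4}$, we obtain for all $j\ge j_0$
\begin{align}
|v-h_j|+t_j|\nabla v-\nabla h_j|&\le\epsilon_jm_j\quad\text{on }B_{Rt_j},\label{err}\\
t_j^k\|P_{j+1}^k-P_j^k\|&\le\epsilon_jm_j\quad\text{for all }k\ge0.\label{step}
\end{align}

\emph{The dominant degree does not increase.} Lemma \ref{interior}(iii), \eqref{Mm} and \eqref{err} give $t_j^k\|P_j^k\|\le2^{-k}C^Dm_j$. So the supremum defining $m_j$ is attained, at some $k=d_j\le CD$. By \eqref{step}, for $d=d_j$ and $k>d$,
\[
t_{j+1}^k\|P_{j+1}^k\|\le2^{-d-1}(1+\epsilon_j)m_j<2^{-d}(1-\epsilon_j)m_j\le t_{j+1}^d\|P_{j+1}^d\| .
\]
Hence $d_{j+1}\le d_j$. We take as blocks the maximal intervals in $[j_0,J]$ on which $d_j$ is constant. There are at most $CD$ of them.

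\emph{One polynomial serves for a whole block.} Let $d_j=d$ on $[p,q]$, and put $P=P_q^d$. After dividing $v$ by a constant we may assume $\|P\|=1$. On the block, \eqref{step} gives $\|P_{j+1}^d\|\ge(1-\epsilon_j)\|P_j^d\|$. Since $\sum_{j\ge j_0}\epsilon_j=1/8$, it follows that $m_j\le2t_j^d$ there. With \eqref{Mm}, this proves \eqref{size}. It also shows that, for $p\le j\le q$ and all $k$,
\[
\|P_j^k\|\le2t_j^{d-k},\qquad\|P_{j+1}^k-P_j^k\|\le2\epsilon_jt_j^{d-k}.
\]
Sum the increments from $j$ to $q$ when $k\le d$, and from $p$ to $j$ when $k>d$. This gives
\begin{align*}
\|P_j^d-P\|&\le2\sum_{i\ge j}\epsilon_i=4\epsilon_j,\\
t_j^{k-d}\|P_j^k\|&\le2\frac{t_q}{t_j}+2\sum_{i\ge j}\epsilon_i=2^{1+j-q}+4\epsilon_j&&(k<d),\\
t_j^{k-d}\|P_j^k\|&\le2\frac{t_j}{t_p}+2\sum_{p\le i<j}\epsilon_i\frac{t_j}{t_i}=2^{1+p-j}+2(j-p)\epsilon_j&&(k>d).
\end{align*}
As $\epsilon_j\le2^{p-j}$, each right side is at most $C\delta_j$. Summing over $k$, we find
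\[
|h_j-P|\le C\delta_jt_j^d\sum_k2^{-k}\le C\delta_jt_j^d\qquad\text{on }B_{2t_j}.
\]
The interior gradient estimate for the $A$-harmonic function $h_j-P$, together with \eqref{err}, now gives \eqref{approx}.
\end{proof}

\subsection{Counting scales}

Let $J$ be the largest integer with $t_J\ge3r$. For $x\in E_r$ and a $2$-dimensional subspace $\Pi$, let $K(x,\Pi)$ be the number of integers $j\le J$ for which
\begin{equation}\label{hit}
\text{there is }y\in\Pi\text{ with }t_j/2<|y|\le t_j\text{ and }x+y\in E_r .
\end{equation}
Since $E_r$ is compact, each condition \eqref{hit} defines a $\sigma$-compact set of pairs $(x,\Pi)$. So $K$ is a Borel function.

\begin{proposition}\label{scales}
For every $x\in E_r$ we have $\E K(x,\Pi)\le CD^2$.
\end{proposition}

\begin{proof}
Condition \eqref{hit} forces $j\ge-1$, so the indices $j<j_0$ contribute at most $CD$. Suppose that \eqref{hit} holds for an index $j$ in a block $[p,q]$, with polynomial $P$ of degree $d$. Then $B_{3r}(x+y)\subset B_{2t_j}(x)$ and $r/t_j\le2^{j-q}$. By \eqref{Er}, Lemma \ref{interior}(i) and \eqref{size},
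\[
\sigma|v(y)|+t_j|\nabla v(y)|\le C(r/t_j)^{1/2}M(4t_j)\le C^D\delta_jt_j^d\|P\| .
\]
By \eqref{approx}, the same bound holds for $P$:
\begin{equation}\label{small}
\sigma|P(y)|+t_j|\nabla P(y)|\le C^D\delta_jt_j^d\|P\| .
\end{equation}

If $d\ge1$, then $|\nabla P(y)|\ge(t_j/2)^{d-1}\min_{S\cap\Pi}|\nabla P|$ and $\|P\|\le4^d\max_S|\nabla P|$. Since $d\le CD$, \eqref{small} gives
\[
e^{-X_P(\Pi)}\le C^D\delta_j .
\]
If $d=0$, this inequality holds with $X_P:=0$. It follows from \eqref{small} when $\sigma=1$, and from \eqref{approx} and $v(0)=0$ when $\sigma=0$.

In all cases $\min(j-p,q-j)\le C(D+X_P(\Pi))$. So the block contributes at most $C(D+X_P(\Pi))$ to $K(x,\Pi)$. The blocks and their polynomials do not depend on $\Pi$. By Proposition \ref{plane}, each of the at most $CD$ blocks contributes at most $CD$ in expectation.
\end{proof}

\begin{lemma}\label{count}
Let $F\subset\R^2$ be finite. Suppose that, for every $x\in F$, the set $F$ meets at most $K$ of the annuli $\{y:t_j/2<|y-x|\le t_j\}$, $j\in\mathbb Z$. Then $\#F\le36^K$.
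\end{lemma}

\begin{proof}
We use induction on $K$. If $K=0$, then $F$ has at most one point. Otherwise we may assume that $F$ has diameter $\delta>0$. Enclose $F$ in a square of side $\delta$, and cut this into $36$ equal squares, each of diameter less than $\delta/4$. For every $x\in F$ there is $y\in F$ with $|y-x|\ge\delta/2$. The annulus about $x$ that contains $y$ has inner radius at least $\delta/4$, so it misses any small square containing $x$. Thus the part of $F$ in each small square satisfies the hypothesis with $K-1$.
\end{proof}

\subsection{Volume estimates for the effective critical and singular sets}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{scales} there is an integer $K_0\le CD^2$ with $\E K(x,\Pi)\le K_0/2$ for all $x\in E_r$. Put
\[
G_\Pi=\{x\in E_r:K(x,\Pi)\le K_0\}.
\]
By Markov's inequality, each $x\in E_r$ lies in $G_\Pi$ with probability at least $1/2$. Hence
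\[
\Vol(E_r)\le2\,\E\Vol(G_\Pi).
\]

Fix $\Pi$ and a translate $\Pi'$ of it. Let $F$ be a maximal subset of $G_\Pi\cap\Pi'$ whose points are at mutual distance at least $3r$. If the $j$th annulus about $x\in F$ meets $F$, then $j\le J$, and $j$ is counted in $K(x,\Pi)$. Lemma \ref{count} gives $\#F\le36^{K_0}$. By maximality, $G_\Pi\cap\Pi'$ has area at most $36^{K_0}\pi(3r)^2$.

Integrating over the translates of $\Pi$ that meet $\overline{B_1}$, we get $\Vol(G_\Pi)\le C\,36^{K_0}r^2$ for every $\Pi$. Therefore
\[
\Vol(E_r)\le C^{D^2}r^2\le C^{1+\Lambda^2}r^2 .
\]
Lemma \ref{inclusion} and scaling back give \eqref{est}.
\end{proof}

\appendix
\section{The doubling inequality}\label{app}

This appendix proves Proposition \ref{doubling} by the method of Garofalo and Lin \cite{GL1,GL2}. It contains nothing new. We include it because $\Lambda$ is defined on a Euclidean ball while $a(0)$ need not be the identity, and because we need the exponent to be linear in $\Lambda$.

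Let $T\le2$. Let $v$ solve an equation of the form \eqref{pde} near $\overline{B_T}$, and suppose that $v$ does not vanish identically on $B_T$. Assume that the eigenvalues of $a$ lie in $[(1+\lambda)^{-2},(1+\lambda)^2]$, and that $\Lip(a^{ij}),|b^i|,|c|\le\epsilon$ for a small $\epsilon=\epsilon(n,\lambda)$. With $\nu=y/|y|$ and $\mu=a\nu\cdot\nu$, define
\[
H=\int_{\partial B_t}\mu v^2,\quad I=\int_{\partial B_t}v\,a\nabla v\cdot\nu,\quad F=\int_{\partial B_t}\frac{(a\nabla v\cdot\nu)^2}\mu,\quad\cE=\int_{B_t}a\nabla v\cdot\nabla v .
\]
Put $G=\cE+H/t$, $\beta=1+tI/H$ and $\eta=t+|a(0)-\Id|$.

\begin{lemma}\label{freq}
On $(0,T]$ we have $H>0$ and, almost everywhere,
\begin{equation}\label{beta}
\frac12\le\frac{tG}{2H}\le\beta\le\frac{3tG}{2H},\qquad t\beta'\ge-C\eta\beta,\qquad t(\log H)'=2\beta+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\dv(a\nabla v)$, so that $|f|\le C\epsilon(|\nabla v|+|v|)$. The Poincar\'e inequality $\int_{B_t}v^2\le Ct^2G$ gives
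\begin{equation}\label{IE}
|I-\cE|=\Big|\int_{B_t}vf\Big|\le C\epsilon tG\le tG/4\le G/2 .
\end{equation}
This proves the first assertion of \eqref{beta} wherever $H>0$. It also shows that $H(T)>0$, since otherwise $I(T)=0$ and then $\cE(T)=0$. We work on the largest interval $(t_0,T]$ on which $H>0$.

Differentiating $H=\int_{B_t}\dv(v^2a\nu)$ gives
\begin{equation}\label{H}
H'=2I+\frac{n-1}tH+O(\eta H/t),
\end{equation}
and the third assertion follows.

The field $Z=ay/\mu$ satisfies $Z\cdot\nu=|y|$, and $\nabla Z=\Id+O(\eta)$ on $B_t$. Hence
\[
\dv\big[(a\nabla v\cdot\nabla v)Z-2(Z\cdot\nabla v)\,a\nabla v\big]=(n-2+O(\eta))\,a\nabla v\cdot\nabla v-2(Z\cdot\nabla v)f .
\]
Integrating over $B_t$ and using \eqref{IE}, we get
\[
\cE'=2F+\frac{n-2}tI+O(\eta G/t).
\]
Since $H\le tG$, it follows that
\[
|I'-\cE'|=\Big|\int_{\partial B_t}vf\Big|\le C\sqrt{H\cE'}+CH\le C\sqrt{HF}+CG .
\]
By the Cauchy--Schwarz inequality, $\sqrt F=|I|/\sqrt H+\xi$ with $\xi\ge0$. So
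\[
2F-C\sqrt{HF}\ge\frac{2I^2}H-C|I|+2\xi^2-C\sqrt H\,\xi\ge\frac{2I^2}H-CG .
\]
Therefore $I'\ge2I^2/H+\frac{n-2}tI-C\eta G/t$. Together with \eqref{H}, this gives $\beta'\ge-C\eta G/H$, which is the second assertion.

Finally, if $t_0>0$, then \eqref{beta} bounds $\beta$ and $\log H$ on $(t_0,T]$. This contradicts $H(t_0)=0$.
\end{proof}

Write $M(t)=\sup_{B_t}|v|$. The local maximum estimate \cite[Theorem 8.17]{GT} and the Poincar\'e inequality give
\[
M(3t/4)^2\le Ct^{-n}\int_{B_t}v^2\le C\beta(t)\,t^{1-n}H(t),\qquad\text{while}\qquad t^{1-n}H(t)\le CM(t)^2 .
\]
By \eqref{beta}, $\beta(\tau)\le C_\theta\beta(t)$ whenever $\theta t\le\tau\le t$. Integrate the last identity of \eqref{beta} over $[\theta t,t]$ and over $[t,2t]$, and absorb the term $\log\beta(t)$ into $\beta(t)$. We obtain
\begin{align}
\log\frac{M(3t/4)}{M(\theta t)}&\le C_\theta\,\beta(t)&&(0<\theta\le3/4,\ t\le T),\label{up}\\
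\beta(t)&\le C\Big(1+\log\frac{M(2t)}{M(3t/4)}\Big)&&(2t\le T).\label{down}
\end{align}

\begin{proof}[Proof of Proposition \ref{doubling}]
Take $r_0$ so small that the hypotheses above hold for all the functions used below. Put $\rho=1/(8(1+\lambda))$ and normalize $\sup_{B_{3/2}}|v_0|=1$. For $v_0$ we have $\beta(2)\le CD$, by \eqref{beta}. So \eqref{up} gives $\sup_{B_\rho}|v_0|\ge C^{-D}$.

Fix $x\in\overline{B_1}$. Let $w=u-u(x)$ in the critical case and $w=u$ otherwise. Then $\sup_{B_{3/2}}|w|\le2$ and $\sup_{B_\rho}|w|\ge\frac12\sup_{B_\rho}|v_0|$. For $z\in\overline{B_1}$ and $t\le1/2$ put
\[
L(z,t)=1+\log\Big(2\Big/\sup_{B_t(z)}|w|\Big)\ge1,
\]
so that $L(0,\rho)\le CD$. Apply \eqref{down} and then \eqref{up} to $w(z+\cdot)$, with $t=2\rho$ and $\theta=1/4$. This gives $L(z,\rho/2)\le CL(z,\rho)$. Hence $L(z',\rho)\le CL(z,\rho)$ whenever $|z'-z|\le\rho/2$. A bounded number of such steps leads from $0$ to $x$, so $L(x,\rho)\le CD$.

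Finally put $v(y)=w(x+a(x)^{1/2}y)$ and $T=1/(2\sqrt{1+\lambda})$. The leading matrix of the equation for $v$ equals $\Id$ at the origin, so $\eta=t$. The map $a(x)^{1/2}$ sends $B_T$ into $B_{1/2}$, and the image of $B_{3T/8}$ contains $B_\rho$. So \eqref{down} gives $\beta(T/2)\le CL(x,\rho)\le CD$. Now $\beta'\ge-C\beta$, and hence $\beta\le CD$ on all of $(0,T/2]$. Since $a(x)^{1/2}$ distorts lengths by a factor of at most $\sqrt{1+\lambda}$, inequality \eqref{up} with $\theta=3/(8(1+\lambda))$ gives $0<M_x(2t)\le C^DM_x(t)$ for all $t\le t_*(\lambda)$.
\end{proof}

\end{document}
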